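\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\td}{\mathop{\rm trdeg}\nolimits}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\done}{\qquad$\Box$\par\medskip}

\begin{document}

\begin{center}
\large\bf INDEPENDENCE OF SYMMETRIC ELLIPTIC INTEGRALS\\ AND OF THEIR VALUES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract.} The symmetric elliptic integrals $R_F$, $R_D$, and $R_J$ are known to be independent when their four arguments vary freely. Here the arguments are fixed or tied together. At distinct positive algebraic arguments, the three integrals and $1$ are proved to be linearly independent over the algebraic numbers, without exception. The exceptions for complete integrals are listed, and so are all complex algebraic curves on which the integrals become algebraically dependent. As an application, an optimal bound for the transcendence degree over $\Q$ is obtained when the arguments are distinct positive analytic functions and the ratios of the first three are not all constant. There is one exceptional curve, on which $R_J$ is an algebraic multiple of $R_FR_D$.

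\head{Key words.} Elliptic integral, linear independence, algebraic independence, transcendental number, lemniscatic integral

\head{AMS subject classifications.} primary 33E05, 11J89; secondary 11J81, 12H05

\section{Introduction}

Three standard integrals suffice to express all elliptic integrals, and it is natural to ask when fewer will do. Carlson and Gustafson \cite[Thm.~1]{CG}, following a similar result in \cite[Thm.~9.2-1]{C77}, proved that $R_F$, $R_D$, $R_J$, and $(xyz)^{-1/2}$ satisfy no linear relation whose coefficients are rational functions of the four variables $x,y,z,p$. They asked whether algebraic coefficients could be allowed. In practice the variables are often numbers, or functions of one parameter as in \cite{Y}, and a relation can hold at a point or on a curve without holding in general. In Section~2 we list all linear relations at real algebraic points and all algebraic varieties that carry an algebraic relation. The proofs are in Section~3.

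Let $\Phi(t)=(t+x)(t+y)(t+z)$ and $w=\sqrt{t+x}\,\sqrt{t+y}\,\sqrt{t+z}$, with principal square roots. The integrals $R_F(x,y,z)$, $R_D(x,y,z)$, and $R_J(x,y,z,p)$ are
\begin{equation}\label{def}
R_F=\frac12\int_0^\infty\frac{dt}{w},\qquad
R_D=\frac32\int_0^\infty\frac{dt}{(t+z)w},\qquad
R_J=\frac32\int_0^\infty\frac{dt}{(t+p)w}.
\end{equation}
They are complete if $x=0$. For $p<0$ the last one is a Cauchy principal value. If $x,y,z,p$ are distinct, the equation $w^2=\Phi(t)$ defines an elliptic curve $\E$, with origin $O$ at infinity, that contains the points
\[
P=(0,\sqrt{xyz}),\qquad Q=(-p,W),\qquad Z=(-z,0).
\]
Here $\sqrt{xyz}$ is the value of $w$ at $t=0$, and $W^2=\Phi(-p)\ne0$.

Suppose that $Q$ has finite order $N$. There is then a unique function $f$ on $\E$ with divisor $N(Q)-N(-Q)$ and $f(O)=1$, and it satisfies $f(X)f(-X)=1$ for $X\in\E$. Comparison of residues gives
\begin{equation}\label{c}
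\frac{df}{f}=NW\left(\frac1{t+p}-c\right)\frac{dt}{w}.
\end{equation}
The coefficient $c$ lies in $\Q(x,y,z,p)$, because $f$ is defined over $\Q(x,y,z,p,W)$ and a change of sign of $W$ replaces $f$ by $1/f$. For $Q$ of finite order we put
\begin{equation}\label{Lam}
\Lambda=W\int_0^\infty\left(\frac1{t+p}-c\right)\frac{dt}{w}=\frac{2W}{3}(R_J-3cR_F),
\qquad\mbox{so that}\quad e^{2N\Lambda}=f(P)^{-2}.
\end{equation}

Several general theories bear on our questions. For four free variables, algebraic independence already follows from Ostrowski's theorem on indefinite integrals \cite{O} and the classical independence of differentials of the three kinds, as one sees by adding a parameter to all four variables. We make no claim to that case. For values, Schneider \cite{Sch} treated the first and second kinds. Huber and W\"ustholz \cite{HW} used the analytic subgroup theorem \cite{Wu} to describe the linear relations among integrals on any algebraic curve in terms of $1$-motives, and Masser \cite{Mas} gave effective criteria for the transcendence of elliptic integrals. Our Lemma~2 is an instance of that theory, and it leaves one equation, $\Lambda=0$, to be examined for each order $N$. What is added here is the solution of all these equations for real arguments.

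For functions, the closest work is that of Bertrand, Masser, Pillay, and Zannier \cite{BMPZ}, which builds on \cite{Man,An}. It shows that a logarithm of the third kind can degenerate only through torsion or through the Ribet sections that come from complex multiplication \cite{JR}. This allows infinitely many moduli and infinitely many curves for each modulus. We show that for $R_J$ itself only four curves of the second type survive, up to permutation. The passage from algebraic to arbitrary analytic arguments uses the Ax--Schanuel theorem of \cite{BCFN}, as Bakker and Tsimerman \cite{BT} did for general periods.

Section~4 applies the results to positive variables, where a single exception remains, and states what is not proved. Three identities used as examples are collected in an Appendix.

\section{Results}

We always take $x,y,z,p$ to be distinct, since otherwise $1,R_F,R_D,R_J$ satisfy a well-known linear relation. The field of algebraic numbers is denoted by $\Qb$.

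\head{Theorem 1.} {\em Let $x\ge0$, $y>0$, $z>0$, and $p\ne0$ be distinct real algebraic numbers. Then $1,R_F,R_D,R_J$ are linearly independent over $\Qb$ unless
\begin{equation}\label{exc}
x=0,\qquad \Phi(-p)>0,\qquad\mbox{and $Q$ has finite order.}
\end{equation}
If (\ref{exc}) holds, the only relation, up to a factor, is $R_J=3cR_F$. In particular the incomplete integrals are independent without exception.}
\medskip

If $y<z$ and $k^2=1-y/z$, the parametrization of the real points of $\E$ by Jacobian functions turns (\ref{exc}) into
\[
x=0,\qquad p=z\,{\rm dn}^2(qK,k)\quad\mbox{or}\quad p=-z\,{\rm cs}^2(qK,k),\qquad q\in\Q,\quad 0<q<1,
\]
where $K=K(k)$. The choice $q=1/2$ gives the familiar cases $p=\pm\sqrt{yz}$.

The last sentence of Theorem~1 does not extend to complex variables. If $\Phi(t)=(t+1)^3+t^2$, then $R_J(x,y,z,1)=R_F(x,y,z)$ by (\ref{A3}). Nor does it extend to two integrals of the third kind. Given any algebraic $0<x<y<z$, let $b$ be the maximum of $\Phi(t)/t^2$ on $[-z,-y]$. Then $\Phi(t)-bt^2=(t+p)^2(t+q)$ with algebraic $p\in(y,z)$ and $q\in(0,x)$, and (\ref{A3}) gives
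\[
2pR_J(x,y,z,p)+qR_J(x,y,z,q)=3R_F(x,y,z).
\]

We call $(x,y,z,p)$ {\em admissible} if the four numbers are distinct and lie in $\C\setminus(-\infty,0]$, except that $x$ may be $0$. For functions with admissible values we assume that $x$ vanishes everywhere or nowhere. Their {\em rank} is the maximum rank of their Jacobian matrix. Let $m=(x+y+z)/3$.

\head{Theorem 2.} {\em Let $x,y,z,p$ be holomorphic functions of rank $r$, with admissible values, on a ball in $\C^n$. Assume that $x:y:z$ is not constant. Then
\begin{equation}\label{two}
\td_\C\C(x,y,z,p,R_F,R_D)\ge r+2.
\end{equation}
Moreover,
\begin{equation}\label{three}
\td_\C\C(x,y,z,p,R_F,R_D,R_J)\ge r+3
\end{equation}
unless one of the following conditions holds identically.}

\head{T. Torsion case.} {\em The point $Q$ has finite order and $\Lambda$ is constant.}

\head{L. Lemniscatic case.} {\em After a permutation of $x,y,z$,}
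\[
z=\frac{x+y}2,\qquad\mbox{\em and}\qquad p=x+y\quad\mbox{\em or}\quad p=\frac{2xy}{x+y}.
\]

\head{E. Equianharmonic case.} {\em We have $x^2+y^2+z^2=xy+xz+yz$, and}
\[
3pm^2=4xyz\qquad\mbox{\em or}\qquad 3p(p-m)^2=4(p-x)(p-y)(p-z).
\]
{\em Conversely, in each of these cases $R_J$ is a polynomial of degree at most $2$ in $R_F$ and $R_D$, with coefficients algebraic over $\C(x,y,z,p)$.}
\medskip

If $x:y:z$ is constant, then $R_F$ and $R_D$ are algebraic over $\C(z)$ by homogeneity. If $x,y,z,p$ are algebraic functions, then $r=\td_\C\C(x,y,z,p)$. Thus the bounds are best possible, and we have the following consequence, which includes an affirmative answer to the question in \cite{CG}.

\head{Corollary.} {\em Let $x,y,z,p$ be holomorphic algebraic functions with admissible values. Then $R_F,R_D,R_J$ are algebraically dependent over the algebraic functions of $x,y,z,p$ iff $x:y:z$ is constant or one of {\rm T, L, E} holds.}

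\section{Proofs}

Both theorems are proved by transferring a relation among the integrals to their periods. We use the Weierstrass functions \cite[Ch.~20]{WW} with
\[
e_1=m-x,\qquad e_2=m-y,\qquad e_3=m-z.
\]
Their lattice is $\Omega=\Z\omega_1+\Z\omega_2$, with ${\rm Im}(\omega_2/\omega_1)>0$ and modular invariant $j$. Let $\omega_3$ be a half-period with $\wp(\omega_3)=e_3$. For $\omega\in\Omega$ put $\eta(\omega)=\zeta(\xi+\omega)-\zeta(\xi)$. Legendre's relation is
\begin{equation}\label{Leg}
\eta(\omega)\omega'-\eta(\omega')\omega=2\pi i\langle\omega,\omega'\rangle,
\end{equation}
where $\langle\ ,\ \rangle$ is the real alternating form on $\C$ with $\langle\omega_1,\omega_2\rangle=1$.

We parametrize $\E$ by $t=\wp(\xi)-m$, $w=-\wp'(\xi)/2$, and call $\xi$ a logarithm of the point $(t,w)$. Let $v$ be a logarithm of $Q$, and define
\begin{align*}
\theta_1&=d\xi=-dt/(2w),\\
\theta_2&=-\wp(\xi+\omega_3)\,d\xi=-\left[e_3+\frac{(x-z)(y-z)}{t+z}\right]d\xi,\\
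\theta_3&=\frac{2W\,d\xi}{t+p}=[\zeta(\xi+v)-\zeta(\xi-v)-2\zeta(v)]\,d\xi .
\end{align*}
Let $u,h,J$ be their integrals from $O$ to $P$ along $\infty\ge t\ge0$. Then $u=R_F$ is a logarithm of $P$, whence $u\ne0$, and
\begin{align}
h&=\zeta(u+\omega_3)-\zeta(\omega_3)=\zeta(u)-\frac{\sqrt{xyz}}{z}
=-e_3R_F-\frac{(x-z)(y-z)}3R_D,\label{h}\\
J&=\frac{2W}3R_J=\ln\frac{\sigma(v+u)}{\sigma(v-u)}-2u\zeta(v).\label{J}
\end{align}
The last equality holds at admissible points for a suitable branch of the logarithm. We may therefore replace $R_F,R_D,R_J$ by $u,h,J$, and we may replace $h$ by $\zeta(u)$. Since $\zeta(u)$ is symmetric in $x,y,z$, permuting the arguments of an incomplete $R_D$ affects none of our statements.

On a cycle of class $\omega\in\Omega$, the periods of $\theta_1$ and $\theta_2$ are $\omega$ and $\eta(\omega)$. The period of $\theta_3+\alpha\theta_1+\beta\theta_2$ is, modulo $2\pi i\Z$,
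\[
\kappa(\omega)=(2v+\beta)\eta(\omega)-(2\zeta(v)-\alpha)\omega .
\]
By (\ref{Leg}),
\begin{equation}\label{rec}
2\pi i\,(2v+\beta)=\kappa(\omega_1)\omega_2-\kappa(\omega_2)\omega_1 .
\end{equation}
We shall twice use the implication
\begin{equation}\label{tors}
\beta=0,\quad\kappa(\Omega)\subset2\pi i\Q\qquad\Longrightarrow\qquad
Q\mbox{ has finite order and }J+\alpha u=\Lambda .
\end{equation}
The order is finite by (\ref{rec}). The form $\theta_3-2Wc\,\theta_1=-df/(Nf)$ then also has its periods in $2\pi i\Q$. Hence $(\alpha+2Wc)\Omega$ lies in a line, and so $\alpha=-2Wc$, which proves (\ref{tors}).

\head{Lemma 1.} {\em Let $0\le x<y<z$, let $p\ne0,x,y,z$ be real, and let $Q$ have finite order. Then $\Lambda=0$ iff $x=0$ and $\Phi(-p)>0$.}

\head{Proof.} The function $\chi(t)=(t+p)^{-1}-c$ is real and has at most one zero. The points $-z,-y,-x$ divide the real line into four open intervals. Let $I$ be the one containing $-p$, and let $I'$ be the other one on which $\Phi$ has the same sign. On each of $I$ and $I'$ choose a continuous branch of $w$. Then $W/w$ is real, and (\ref{c}) becomes
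\[
d\ln|f|=\pm N|W|\,\chi\,dt/|w|.
\]
The ends of the intervals, including $\infty$, correspond to points with $X=-X$, where $f^2=1$. Therefore
\begin{equation}\label{zero}
\int_{I}\frac{\chi\,dt}{|w|}=\int_{I'}\frac{\chi\,dt}{|w|}=0.
\end{equation}
The first integral is a principal value; the singular part $\pm N\ln|t+p|$ of $\ln|f|$ is symmetric about $-p$ and contributes nothing to it. The second integral shows that the only zero of $\chi$ lies in $I'$.

If $\Phi(-p)<0$, the interval $(-x,\infty)$ is neither $I$ nor $I'$. It contains no zero or pole of $\chi$, and so $\Lambda\ne0$.

If $\Phi(-p)>0$, the interval $(-x,\infty)$ is $I$ or $I'$. For $x=0$, (\ref{zero}) says that $\Lambda=0$. Suppose that $x>0$ and $\Lambda=0$. Then the integrals of $\chi/|w|$ over $(-x,0)$ and $(0,\infty)$ both vanish, and each of these two intervals contains either $-p$ or a zero of $\chi$. If $(-x,\infty)=I'$, this gives two zeros. If $(-x,\infty)=I$, it gives a zero outside $I'$. Both are impossible.\done

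The next lemma depends on three transcendence theorems.
\begin{enumerate}
\item[(i)] (Hermite--Lindemann) If $a\ne0$, then $a$ and $e^a$ are not both algebraic.
\item[(ii)] (Schneider \cite{Sch}) If $e_1,e_2,e_3\in\Qb$, every nonzero logarithm of a point of $\E(\Qb)$ is transcendental.
\item[(iii)] (W\"ustholz \cite{Wu,HW}) Let $G$ be a connected commutative algebraic group over $\Qb$, and let $b\in{\rm Lie}\,G(\C)$ satisfy $\exp b\in G(\Qb)$. If a linear form on ${\rm Lie}\,G$, defined over $\Qb$, vanishes at $b$, then it vanishes on ${\rm Lie}\,H$ for some connected algebraic subgroup $H$ with $b\in{\rm Lie}\,H(\C)$.
\end{enumerate}

\head{Lemma 2.} {\em Let $x,y,z,p$ be algebraic numbers that are admissible or are as in Theorem~1. Then $1,R_F,R_D,R_J$ are linearly dependent over $\Qb$ iff $Q$ has finite order and $\Lambda=0$. Every relation is then a multiple of the relation $\Lambda=0$.}

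\head{Proof.} The condition is sufficient by (\ref{Lam}). Conversely, let
\[
\alpha u+\beta h+\gamma J+\delta=0
\]
be a nontrivial relation over $\Qb$, and put $\theta=\alpha\theta_1+\beta\theta_2+\gamma\theta_3$. Let $G_0$ be the generalized Jacobian of $\E$ with modulus $2(Z)+(Q)+(-Q)$ \cite[Ch.~V]{Se}. It is defined over $\Qb$ and maps onto $\E$. Its Lie algebra is dual to the space of differentials with poles bounded by the modulus, and this space contains $\theta$. The kernel of its exponential map is given by integration over the cycles of $\E\setminus\{Z,\pm Q\}$. Integration along our path from $O$ to $P$ defines a vector $b_0$ with $\exp b_0\in G_0(\Qb)$.

Apply (iii) to $G=G_0\times\mathbb{G}_a$, the vector $b=(b_0,1)$, and the linear form $(\theta,\delta)$. If $p<0$, take instead $b=(b_++b_-,2)$, where $b_\pm$ come from paths indented on opposite sides of the pole. Since $u\ne0$, the resulting subgroup $H$ maps onto $\E$. The kernel of this map has finitely many components, and so the periods of $H$ map onto a subgroup of finite index in $\Omega$. Each element of that subgroup is the class of a cycle on which $\theta$ has period $0$.

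If $\gamma=0$, then (\ref{Leg}) gives $\alpha=\beta=0$ and hence $\delta=0$, a contradiction. We may thus take $\gamma=1$, and then $\kappa(\Omega)\subset2\pi i\Q$. By (\ref{rec}), $2v+\beta\in\Q\Omega$. The algebraic number $\beta$ is therefore a logarithm of an algebraic point, and $\beta=0$ by (ii). Now (\ref{tors}) shows that $Q$ has finite order and that the relation is $\Lambda+\delta=0$. By (\ref{Lam}) and (i), $\Lambda=\delta=0$.\done

Since $\Lambda$ is symmetric in $x,y,z$, Lemmas 1 and 2 prove Theorem~1.

In the next three lemmas $x,y,z,p$ are algebraic functions of one variable $s$ that satisfy the hypotheses of Theorem~2. We work in the field of convergent Puiseux series at a point, and $\A$ denotes the algebraic closure of $\C(s)$ in that field. We write $\Sigma$ for a compact Riemann surface on which the finitely many elements of $\A$ under discussion are meromorphic.

The residues of $\theta_i$ are constant. Its derivative with respect to $s$, at fixed $t$, therefore has no residues and equals $a_{i1}\theta_1+a_{i2}\theta_2$ plus an exact differential, all defined over $\A$. Integration gives
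\begin{equation}\label{GM}
u'=a_{11}u+a_{12}h+b_1,\qquad h'=a_{21}u+a_{22}h+b_2,\qquad J'=a_{31}u+a_{32}h+b_3,
\end{equation}
with $a_{ik},b_i\in\A$. The periods of $\theta_1,\theta_2,\theta_3$ satisfy the same equations without the $b_i$. It follows that
\begin{equation}\label{rat}
J\mbox{ algebraic over }\A(u,h)\quad\Longrightarrow\quad J\in\A(u,h).
\end{equation}
Indeed, differentiation of the minimal equation $J^l+aJ^{l-1}+\cdots=0$ gives an equation of lower degree. Its leading coefficient $lJ'+a'$ must vanish, and so $lJ+a$ is constant.

The following lemma belongs to the circle of Manin's theorem of the kernel \cite{Man}. We include a direct proof.

\head{Lemma 3.} {\em If $j$ is not constant and $\beta\in\A$ is a logarithm of a point of $\E(\A)$, then $\beta=0$.}

\head{Proof.} Suppose that $\beta\ne0$. After division by an integer we may assume that $\beta\notin\Omega$. The lattice $\Omega/\beta$ has roots $\tilde e_i=\beta^2e_i\in\A$, and $\wp(1;\Omega/\beta)=\beta^2\wp(\beta)\in\A$. Since $j$ is not constant, one of the differences $\tilde e_i-\tilde e_l$ has a pole at some $s_0\in\Sigma$. Number the roots so that $\tilde e_2-\tilde e_3$ has the greatest valuation at $s_0$. The other two differences then have poles of equal order, and so $k^2=(\tilde e_2-\tilde e_3)/(\tilde e_1-\tilde e_3)$ is finite and different from $1$ at $s_0$.

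Consequently a branch of the period $2K(k)/\sqrt{\tilde e_1-\tilde e_3}$ is holomorphic near $s_0$ and has an isolated zero there. It takes the value $1/l$ for every large integer $l$. At each of these points $1$ is a period, and the algebraic function $\wp(1;\Omega/\beta)$ has a pole. But an algebraic function has only finitely many poles.\done

\head{Lemma 4.} {\em If $j$ is not constant, then $u$ and $h$ are algebraically independent over $\A$. If in addition $J\in\A(u,h)$, then {\rm T} holds.}

\head{Proof.} Because $j$ is not constant, continuation along loops in $\Sigma$, with finitely many points removed, acts on $\Omega$ through a subgroup of finite index in ${\rm SL}_2(\Z)$. For some $l\ge1$ this subgroup contains
\begin{equation}\label{mon}
(\omega_1,\omega_2)\mapsto(\omega_1,\omega_2+l\omega_1)\qquad\mbox{and}\qquad
(\omega_1,\omega_2)\mapsto(\omega_1+l\omega_2,\omega_2).
\end{equation}
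Extend $d/ds$ to derivations $D_0$ and $D$ of $\A[Y_1,Y_2]$ by $D_0Y_i=a_{i1}Y_1+a_{i2}Y_2$ and $DY_i=D_0Y_i+b_i$. Neither raises degrees.

No homogeneous polynomial $F$ of positive degree satisfies $D_0F\in\A F$. Otherwise a linear factor $F_1$ of $F$ would have the same property, and the two functions $F_1(\omega_i,\eta(\omega_i))$ would satisfy the same homogeneous first-order equation. Then $F_1$ would annihilate a nontrivial constant combination of the vectors $(\omega_i,\eta(\omega_i))$. By (\ref{Leg}) this combination would be unique up to a factor, and hence a common eigenvector of the maps (\ref{mon}). They have none. Taking leading homogeneous parts, we conclude that every polynomial $F$ of positive degree satisfies
\begin{equation}\label{Dar}
F\nmid DF\qquad\mbox{and}\qquad\deg DF=\deg F.
\end{equation}

By Lemma~3, $u\notin\A$. If $u$ and $h$ were dependent, their ideal of relations would be generated by one irreducible polynomial $F$. The ideal is stable under $D$, contrary to (\ref{Dar}).

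Now write $J=F_1(u,h)/F_2(u,h)$ in lowest terms. Since $J'$ is a polynomial in $u$ and $h$, $F_2$ divides $DF_2$, and so $F_2\in\A$. Since $J'$ has degree at most $1$, so has $F_1$. Thus
\[
J+\alpha u+\beta h=\gamma,\qquad\alpha,\beta,\gamma\in\A .
\]
Differentiating and equating to $0$ the coefficients of $u$ and $h$, we see from the homogeneous form of (\ref{GM}) that $\kappa(\omega_1)$ and $\kappa(\omega_2)$ are constant. By (\ref{rec}), $2v+\beta=c_1\omega_1+c_2\omega_2$ with the constants $c_1=-\kappa(\omega_2)/(2\pi i)$ and $c_2=\kappa(\omega_1)/(2\pi i)$.

Continuation along a loop fixes $\beta$ and changes $v$ by a period. Hence (\ref{mon}) gives $lc_2\omega_1\in\Omega$ and $lc_1\omega_2\in\Omega$. As $\omega_2/\omega_1$ is not constant, $c_1$ and $c_2$ are rational. Lemma~3 now gives $\beta=0$, and (\ref{tors}) shows that $Q$ has finite order and $\Lambda=\gamma\in\A$. By (\ref{Lam}), $e^{\Lambda}$ is algebraic too. Therefore $\Lambda$ has no pole on $\Sigma$ and is constant.\done

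\head{Lemma 5.} {\em If $j$ is constant, then $u$ and $h$ are algebraically independent over $\A$. If in addition $J\in\A(u,h)$, then {\rm L} or {\rm E} holds.}

\head{Proof.} Multiplying $\Omega,u,v$ by one element of $\A$, we make $\Omega$ constant. This changes neither $J$ nor the field $\A(u,h)=\A(u,\zeta(u))$. Now $P$ and $Q$ are holomorphic maps from $\Sigma$ to $\C/\Omega$, and $P$ is not constant because $x:y:z$ is not. The functions $u$ and $v$ are holomorphic on the universal cover $\widetilde\Sigma$, and each deck transformation adds periods to them. We recall that, for the lift of any nonconstant map $\Sigma\to\C/\Omega$, the added periods form a subgroup of finite index in $\Omega$, and the lift takes every complex value.

The derivatives of $u$ and $\zeta(u)$ lie in $\A$. By Ostrowski's theorem \cite{O}, if such functions are algebraically dependent over $\A$, then $\alpha u+\beta\zeta(u)\in\A$ for constants $\alpha,\beta$ not both $0$. This would give $\alpha\omega+\beta\eta(\omega)=0$ on a subgroup of finite index in $\Omega$, contrary to (\ref{Leg}).

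Suppose that $J\in\A(u,\zeta(u))$, and put
\[
U=v+u,\qquad V=v-u,\qquad \psi=J+2u\zeta(v)=\ln\frac{\sigma(U)}{\sigma(V)} .
\]
Neither $U$ nor $V$ is identically a period, since $p\ne0$. The function $\psi$ is meromorphic on $\widetilde\Sigma$, so $d\psi$ has no residues and $\sigma(U)/\sigma(V)$ has no zeros or poles. Thus, at every point of $\widetilde\Sigma$,
\begin{equation}\label{div}
U\in\Omega\quad\Longleftrightarrow\quad V\in\Omega .
\end{equation}
At least one of $U,V$ is nonconstant, and by (\ref{div}) so is the other.

Let a deck transformation $g$ add $a_g$ to $U$ and $b_g$ to $V$. The quasi-periodicity of $\sigma$ gives
\[
\psi\circ g=\psi+\eta(a_g)U-\eta(b_g)V+\mbox{constant}.
\]
On the other hand, $\psi$ is a rational function of $u,\zeta(u),\zeta(v)$ with coefficients meromorphic on $\Sigma$, and deck transformations act on these three functions by adding constants. Hence $\psi\circ g\circ g'=\psi\circ g'\circ g$. By (\ref{Leg}) this says that
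\begin{equation}\label{sym}
\langle a_g,a_{g'}\rangle=\langle b_g,b_{g'}\rangle\qquad\mbox{for all }g,g'.
\end{equation}
Choose $g_1,g_2$ for which this number is not $0$, and let $A$ be the real-linear map of $\C$ with $Ab_{g_i}=a_{g_i}$. It preserves $\langle\ ,\ \rangle$, and so (\ref{sym}) gives $a_g=Ab_g$ for all $g$. Therefore $U-AV$ is a single-valued harmonic function on $\Sigma$ and is constant. Since $U$ and $V$ are holomorphic and nonconstant, $A$ is multiplication by a complex number $\varepsilon$. Since $V$ takes every value, (\ref{div}) now yields
\begin{equation}\label{unit}
U=\varepsilon V+\omega_0,\qquad\omega_0\in\Omega,\qquad\varepsilon\Omega=\Omega .
\end{equation}
Equivalently, $(\varepsilon-1)Q=(\varepsilon+1)P$. We have $\varepsilon\ne1$ because $u$ is not constant, and $\varepsilon\ne-1$ because $W\ne0$. Thus $\varepsilon$ is a root of unity of order $3$, $4$, or $6$. We return to the original scale, in which $\wp(u)=m$ and $\wp(v)=m-p$.

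If the order is $4$, one root vanishes, say $e_3$, and so $z=m=(x+y)/2$. The relation is $(1+\varepsilon)(\varepsilon Q-P)=O$, and the kernel of $1+\varepsilon$ is $\{O,Z\}$. Hence $Q=\pm iP$ or $Q=\pm iP+Z$. With $d=(x-y)/2$ we have
\begin{equation}\label{lem}
\wp(i\xi)=-\wp(\xi),\qquad\wp(\xi+\omega_3)=-d^2/\wp(\xi).
\end{equation}
Thus $z-p$ equals $-z$ or $d^2/z$, which is L.

If the order is $3$ or $6$, then $e_1^2+e_2^2+e_3^2=0$, which is the first equation of E. One of $\varepsilon\pm1$ is a unit, and the relation becomes $Q=\pm\sqrt{-3}\,P$ for order $6$ and $P=\pm\sqrt{-3}\,Q$ for order $3$. As $\sqrt{-3}$ is the difference of the primitive cube roots of unity, the addition theorem gives
\[
\wp(\sqrt{-3}\,\xi)=\wp(\xi)-\frac{\wp'(\xi)^2}{3\wp(\xi)^2}.
\]
Taking $\xi=u$ or $\xi=v$ gives the two alternatives in E.\done

\head{Proof of Theorem 2.} We begin with the converse. In case T it is immediate from (\ref{Lam}). In cases L and E the last two paragraphs can be read backward, because $\wp$ determines a point up to sign. Thus (\ref{unit}) holds with $\varepsilon\ne\pm1$, and an algebraic change of scale makes $\Omega$ constant. Since $\sigma(\varepsilon\xi)=\varepsilon\sigma(\xi)$, the logarithm in (\ref{J}) is a polynomial of degree at most $1$ in $V=(2u-\omega_0)/(\varepsilon-1)$. Also $\zeta(U)=\varepsilon^{-1}\zeta(V)+\eta(\omega_0)$, and so the addition theorem for $\zeta$ shows that
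\[
\zeta(v)+\zeta(u)-\varepsilon^{-1}[\zeta(v)-\zeta(u)]
\]
is algebraic over $\C(x,y,z,p)$. Solving for $\zeta(v)$ and substituting in (\ref{J}) gives the required polynomial.

Next let $x,y,z,p$ be algebraic functions. For $n=1$ the theorem follows from (\ref{rat}) and Lemmas 4 and 5. For $n>1$, suppose that the integrals satisfy a nontrivial polynomial relation over $\C[s_1,\ldots,s_n]$. Choose a point at which neither some coefficient nor the differential of $x:y:z$ vanishes. The case $n=1$ applies on the lines through that point, for a dense open set of directions. It shows that the relation involves $R_J$ and that T, L, or E holds on each such line. There are countably many alternatives, counting the order of $Q$. By Baire's theorem one of them holds for an open set of directions, and hence identically.

For the general case we use the following form of \cite[Thm.~A]{BCFN}. Let $B\to S$ be an algebraic principal $G$-bundle with a flat connection whose leaves are Zariski dense. Assume that $G$ is {\em sparse}, that is, no proper Lie subalgebra of $\mathfrak g={\rm Lie}\,G$ has algebraic hull $\mathfrak g$. If a connected $r$-dimensional analytic submanifold of a leaf has Zariski-dense projection to $S$, then its Zariski closure has dimension at least $r+\dim G$.

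Let $S$ be the Zariski closure of the image of $(x,y,z,p)$. We may shrink the ball and replace $S$ by smooth Zariski-open subsets of finite covers. Thus we may assume that $W$ and $\sqrt{xyz}$ are regular on $S$, and that the image is a Zariski-dense submanifold $M\subset S$ of dimension $r$. The integrals are holomorphic near $M$ in $S$. By the algebraic case, applied in algebraic local coordinates on $S$, the number
\[
\nu=\td_{\C(S)}\C(S)(u,h,J)
\]
is at least $2$, and it is $3$ unless T, L, or E holds.

Equations (\ref{GM}), taken in all coordinates of $S$, form a flat linear system of rank $4$. A fundamental matrix $\Pi$ has the columns
\[
(1,u,h,J),\qquad\bigl(0,\omega_i,\eta(\omega_i),2v\eta(\omega_i)-2\omega_i\zeta(v)\bigr)\quad(i=1,2),\qquad(0,0,0,1).
\]
The Zariski closure $B$ of the leaf defined by $\Pi$ is a principal bundle under the differential Galois group $G$, which we make connected by passing to a finite cover. By the block triangular form of $\Pi$, the group $G$ has a unipotent normal subgroup whose quotient is ${\rm SL}_2$ if $j$ is not constant and is trivial otherwise. Hence $G/[G,G]$ is a vector group. A Lie subalgebra with algebraic hull $\mathfrak g$ contains $[\mathfrak g,\mathfrak g]$, by a theorem of Chevalley, and every subspace of the Lie algebra of a vector group is algebraic. Therefore $G$ is sparse, and the Zariski closure of the graph of $\Pi$ over $M$ has dimension at least $r+\dim G$.

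Consider the map on $B$ that retains the point of $S$ and the first column. Its image has dimension $\dim S+\nu$. Its nonempty fibers are cosets of the stabilizer in $G$ of the first basis vector, and so they all have dimension $\dim G-\nu$. It follows that
\[
\td_\C\C(x,y,z,p,R_F,R_D,R_J)\ge r+\nu .
\]
If $\nu=3$, this gives (\ref{three}) and hence (\ref{two}). If $\nu=2$, the converse already proved allows us to omit $R_J$, and (\ref{two}) follows again.\done

\section{Application to positive variables}

Most of the relations in Theorem~2 contain a transcendental constant when the variables are positive. Lemma~1 lets us recover the lost degree of transcendence by working over $\Q$, and the infinite list of exceptions shrinks to one.

\head{Theorem 3.} {\em Let $x,y,z,p$ be real-analytic functions of rank $r$, with distinct positive values, on a ball in $\mathbb{R}^n$. Assume that $x:y:z$ is not constant. Then
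\[
\td_\Q\Q(x,y,z,p,R_F,R_D,R_J)\ge r+3
\]
unless, identically, one of $x,y,z$ is the arithmetic mean and $p$ is the harmonic mean of the other two. In the exceptional case, if $z$ denotes the arithmetic mean,}
\begin{equation}\label{prod}
\sqrt{xyz}\,R_J(x,y,z,p)=z^2R_F(x,y,z)\,R_D(x,y,z).
\end{equation}

\head{Proof.} Let $\mathcal F$ be the field in question, and extend the functions to a small complex ball. Since $\td_\Q\mathcal F\ge\td_\C\C\mathcal F$, we need consider only cases T, L, and E. Case E cannot occur for distinct real $x,y,z$. The second alternative of L is the stated exception, and (\ref{prod}) is (\ref{A1}).

In the remaining cases it suffices to find a transcendental number $\tau$ that is algebraic over $\mathcal F$, for then (\ref{two}) gives
\[
\td_\Q\mathcal F=1+\td_{\Q(\tau)}\mathcal F(\tau)\ge1+\td_\C\C\mathcal F\ge r+3 .
\]
In the first alternative of L we take $\tau=\pi$, by (\ref{A2}). In case T the constants $\Lambda$ and $e^\Lambda$ are both algebraic over $\mathcal F$, by (\ref{Lam}). Lemma~1 shows that $\Lambda\ne0$, and so one of them is transcendental by (i).\done

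In particular, take a nonexceptional arc as in Theorem~3 whose coordinates are algebraic over $\Q(s)$. A nonzero polynomial over $\Q$ in $s,R_F,R_D,R_J$ has only isolated zeros on it. Hence the three values are algebraically independent at all but countably many points of the arc.

The natural common strengthening of Theorems 1 and 3 would be algebraic independence of the values at all distinct positive algebraic arguments. That statement is false, since (\ref{prod}) gives, for example,
\[
\sqrt3\,R_J(2,6,4,3)=4R_F(2,6,4)\,R_D(2,6,4).
\]
Thus Theorem~1 does not extend even to relations of degree $2$. We have not determined all algebraic points at which a nonlinear relation holds. That problem belongs to the period conjecture for $1$-motives \cite{Be}. For complete integrals it includes the algebraic independence of $K(k)$ and $E(k)$ for every algebraic $k\in(0,1)$, which to our knowledge is open.

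\begin{center}
\Large\bf Appendix
\end{center}
\section*{Special identities}

We first list the identities and then prove them. If $x,y>0$ and $z=(x+y)/2$, then
\begin{align}
\sqrt{xyz}\,R_J(x,y,z,xy/z)&=z^2R_FR_D,\label{A1}\\
\sqrt{xyz}\,R_J(x,y,z,2z)&=R_F\left[3\sqrt{\frac{xy}z}+\frac{(x-y)^2}4R_D\right]-\frac{3\pi}4 .\label{A2}
\end{align}
These are explicit instances of the degeneration along Ribet sections studied in \cite{BMPZ}; we have not found them in the literature. If $p_1,p_2,p_3,b>0$ and $\Phi(t)=(t+p_1)(t+p_2)(t+p_3)+bt^2$, then
\begin{equation}\label{A3}
\sum_{i=1}^3p_iR_J(x,y,z,p_i)=3R_F(x,y,z),
\end{equation}
which is a special case of Abel's addition theorem.

To prove (\ref{A1}) and (\ref{A2}), let $d=(x-y)/2\ne0$. We have $e_3=0$ and $i\Omega=\Omega$, so that (\ref{lem}) holds and $\sigma(i\xi)=i\sigma(\xi)$. By (\ref{h}),
\[
h=d^2R_D/3,\qquad\zeta(u)=\sqrt{xy/z}+h.
\]

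For (\ref{A1}) take $v=iu+\omega_3$. Then (\ref{lem}) gives $p=xy/z$ and $W=id^2\sqrt{xyz}/z^2$. The function
\[
\sigma_3(\xi)=e^{-\zeta(\omega_3)\xi}\,\sigma(\xi+\omega_3)/\sigma(\omega_3)
\]
satisfies $\sigma_3^2=\sigma^2\wp$ and $\sigma_3(0)=1$, whence $\sigma_3(i\xi)=\sigma_3(\xi)$. Consequently
\[
\frac{\sigma(v+u)}{\sigma(v-u)}=e^{2u\zeta(\omega_3)},\qquad\zeta(v)=\zeta(\omega_3)-ih,
\]
and (\ref{J}) becomes $J\equiv2iuh$ modulo $2\pi i\Z$. This says that
\[
d^2\left(\sqrt{xyz}\,R_J/z^2-R_FR_D\right)\in3\pi\Z .
\]
The left side is continuous and tends to $0$ as $y\to x$, and so it vanishes.

For (\ref{A2}) take $v=iu$. Then $p=2z$, $W=i\sqrt{xyz}$, $\sigma(v+u)/\sigma(v-u)=-i$, and $\zeta(v)=-i\zeta(u)$. By (\ref{J}),
\[
\sqrt{xyz}\,R_J/3-u\zeta(u)\in-\pi/4+\pi\Z .
\]
The left side is continuous, and as $y\to x$ it tends to $R_J(1,1,1,2)/3-1=-\pi/4$. The case $x=y$ of both identities follows by continuity.

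To prove (\ref{A3}), put $\Psi=\Phi-bt^2$ and $g=t/w$. On $[0,\infty)$ the function $g$ is real and $1-bg^2=\Psi/\Phi>0$. Since $2\Phi-t\Phi'=2\Psi-t\Psi'$,
\[
\frac{g'}{1-bg^2}=\frac{2\Psi-t\Psi'}{2w\Psi}=\frac1{2w}\left(\sum_{i=1}^3\frac{p_i}{t+p_i}-1\right).
\]
The integral of the left side over $(0,\infty)$ vanishes because $g(0)=g(\infty)=0$.

\end{document}
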